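\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\II}{\mathrm{II}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
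\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[Tetrahedral and dodecahedral cells]{Tetrahedral and dodecahedral cells \\ in equal-pressure foams on wire frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct embedded tetrahedra, cubes and dodecahedra whose faces are minimal surfaces meeting at $120$ degrees, and we realize them as closed cells of soap films which span a wire frame and obey Plateau's laws. This answers, for foams on wire frames, the question of whether tetrahedral or dodecahedral cells can occur at equal pressures. It also shows that a bubble with four faces can have lower pressure than its surroundings, and thus grow by diffusion. We do not decide whether such cells occur in foams filling the whole space. The proof turns the angle condition into a linear equation for spinors, and opens the dihedral angles of a regular polyhedron by corrugating its edges.
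\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview} In a dry foam whose bubbles all have the same pressure, the films are minimal surfaces and no gas diffuses across them. In the plane the cells of such a foam are hexagons, and by von Neumann's law a planar cell with fewer than six sides always loses gas. In space, Kusner \cite{Kus} proved that the cells of a periodic equal-pressure foam have more than $13$ faces {\it on average}. His theorem says nothing about a single cell, and the problem list of Sullivan and Morgan \cite{SM} asks whether tetrahedra or dodecahedra can occur at all. In this paper we show that both occur in foams supported by a wire frame. In particular, Plateau's laws and the equality of pressures, imposed on a cell and on the films around it, do not exclude these shapes.

\subsection{Equal-pressure foams} Let $\bY$ be the union of three half-planes meeting at $120$ degrees along a line, and let $\bT$ be the cone over the edges of a regular tetrahedron centered at the origin. By Taylor's theorem \cite{Tay}, these are the only singularities of area minimizing soap films. A relatively closed subset $\Sigma$ of an open set $U\subset\R^3$ is a {\bf Plateau surface in $U$} if each point of $\Sigma$ has a neighborhood in $\Sigma$ which is parametrized by a neighborhood of the origin in a plane, in $\bY$, or in $\bT$, through an embedding which is $C^{1,\alpha}$ on each closed face and whose differential at the origin is a rotation. Thus $\Sigma$ consists of faces, triple curves and $T$-points. We call $\Sigma$ an {\bf equal-pressure foam in $U$} if its faces have zero mean curvature. Its triple curves are then real analytic \cite{KNS}. A {\bf cell} is a connected component of $U\setminus\Sigma$ with compact closure in $U$. The foam is {\bf space-filling} if $U=\R^3$ and all the components are cells, and it is a {\bf foam on the wire frame $W$} if $U=\R^3\setminus W$ for a finite embedded graph $W$. We refer to \cite{Sul} for an introduction to the subject. The basic restriction on the combinatorics of these objects is the following.

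\begin{theorem}[{\cite{Kus}}]
In a triply periodic, space-filling, equal-pressure foam whose cells are combinatorial polyhedra, the average number of faces of a cell is at least
\[
2+\frac{2\pi}{3\arccos(1/3)-\pi}=13.39\ldots
\]
\end{theorem}

For a single cell $E$ of an arbitrary foam, the diffusive growth rate is a positive multiple of $-\int_{\pa E}H$, where the mean curvature $H$ of the faces is taken to be positive on balls. MacPherson and Srolovitz \cite{MS} expressed this integral through the mean width and the total edge length of $E$. Their formula does not determine its sign from the number of faces. For the model cells with identical spherical faces studied in \cite{HKRS} the sign changes between $13$ and $14$ faces, so that the model tetrahedron, cube and dodecahedron all shrink. We know of no earlier example of a tetrahedral or dodecahedral cell with minimal faces.

\subsection{Cells with few faces} Throughout the paper $P$ denotes a regular tetrahedron, a cube, or a regular dodecahedron, centered at the origin.

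\begin{theorem}[Minimal tetrahedra, cubes and dodecahedra]\label{t:main}
For every $\de>0$ there are a wire frame $W$, homeomorphic to the edge graph of $P$, and an equal-pressure foam $\Sigma$ on $W$ having a cell $E$ with the following property. There is a homeomorphism $\pa P\to\pa E$ which moves every point by less than $\de$, and which maps the faces, the edges and the vertices of $P$ onto faces, triple curves and $T$-points of $\Sigma$, respectively.
\end{theorem}

Notice that the closure of $E$ does not touch the wire. The construction also allows for a pressure difference of either sign.

\begin{theorem}[Growing bubbles with four faces]\label{t:growth}
For every $\de>0$ there is $H_*>0$ such that, whenever $|H_0|<H_*$, the conclusion of Theorem \ref{t:main} holds for a Plateau surface in which the faces of $E$ have constant mean curvature $H_0$ and all the other faces are minimal.
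\end{theorem}

\begin{remark}[What is not proved]
The question in \cite{SM} is posed for space-filling foams, and we do not settle it in that form. The films which join $E$ to $W$ are narrow, and we do not know whether they can be continued to a foam in all of $\R^3$. Theorem \ref{t:main} shows that a negative answer could not be obtained from any argument confined to a small neighborhood of the cell. We make no claim about stability.
\end{remark}

\begin{remark}[The shape of the cells]
The dihedral angles of $P$ are about $70.5$, $90$ or $116.6$ degrees, while those of $E$ equal $120$ degrees at every point of every edge. The difference is absorbed in thin layers along the edges of $E$, which oscillate at finitely many, widely separated scales.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{t:main}} We first construct $\pa E$ alone, and add the outer films at the end. In the spinor representation \cite{KS,KPP}, a piecewise minimal sphere which is folded by an angle $\theta$ along a graph $\G\subset\C$ corresponds to a solution of a {\it linear} equation
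\[
Bh=\ka\,h\quad\mbox{on $\G$}\,,\qquad \ka=\cot(\theta/4)\,,
\]
where $B$ is a self-adjoint form of the Cauchy singular integral. We must choose $\G$ so that there is a solution with $\theta\equiv\pi/3$, and so that the resulting surface is embedded.

\medskip

\noindent{\bf Step one (the regular polyhedron is non-degenerate):} We show that $\pa P$ corresponds to the top eigenvalue of $B$ on the spherical edge graph of $P$, and that this eigenvalue is simple.

\medskip

\noindent{\bf Step two (opening the vertices):} Near each vertex we lower $\theta$ to $\pi/3$, slowly as a function of the logarithm of the distance from the vertex. At every scale the surface stays close to a flat trihedral cone, and therefore it remains embedded.

\medskip

\noindent{\bf Step three (opening the edges):} Seen from afar, a fold along a wavy line acts as a {\it sharper} fold along a straight line. Hence, by corrugating $\G$, we can decrease $\theta$ while hardly moving the surface. The decrease allowed in one corrugation does not depend on the previous ones, so finitely many of them give $\theta\equiv\pi/3$.

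\medskip

\noindent{\bf Step four (attaching the outer films):} Each edge of $E$ prescribes Cauchy data for a third film, and the three new films at a vertex must in turn meet at $120$ degrees. This problem is overdetermined for a fixed $E$. We show that it becomes solvable after a small change of $E$, because the dihedral angle of $E$ admits arbitrary first order variations.

\medskip

Several of the tools come from elsewhere. The linear equation describes the zero modes of a Dirac operator with an electrostatic $\de$-shell potential. The reduction of such operators to singular integrals is developed in \cite{AMV,BHOP,BPZ}, and their behavior at the vertex of a star is studied in \cite{FL}. The commutator argument in step one is in the spirit of \cite{PPW}. The removal of a defect by successive corrugations goes back to Nash \cite{Nash}, and we identify the effect of a corrugation by Tartar's method of oscillating test functions \cite{Tar}.

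\medskip

\noindent{\bf Organization of the paper:} Section \ref{s:notation} introduces the linear equation, and section \ref{s:local} collects its local theory. The first three steps are carried out in sections \ref{s:flat}, \ref{s:vertices} and \ref{s:edges}. In section \ref{s:angle} we study the variations of the dihedral angle, and in section \ref{s:films} we prove Theorems \ref{t:main} and \ref{t:growth}.

\section{Notation and terminology}\label{s:notation}

\noindent{\bf Quaternions and spinors:} We write $\HH=\C\oplus\C j$, with $jz=\bar zj$ for $z\in\C$ and $k=ij$, and we identify $\R^3$ with the imaginary quaternions. Complex scalars act on the left, while spaces of solutions are right $\HH$-modules. A function $\psi=u+vj$ is holomorphic if $u$ and $v$ are. In this case the $\R^3$-valued form
\begin{equation}\label{weierstrass}
dX=\bar\psi\,j\,dz\,\psi
\end{equation}
is closed and coclosed. Where $\psi\ne0$, its primitive $X$ is a conformal minimal immersion, with metric, unit normal and second fundamental form
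\begin{equation}\label{forms}
|\psi|^4|dz|^2\,,\qquad N=-\psi^{-1}i\,\psi\,,\qquad \II=-2\Im(Q\,dz^2)\,,\qquad Q=uv'-vu'\,.
\end{equation}
Here $N$ is a positive multiple of $X_x\times X_y$, and $Qj$ is the $\C j$-component of $\psi'\bar\psi$. Replacing $\psi$ by $\psi q$, with $q\in\HH$, applies the similarity $x\mapsto\bar qxq$ to $X$ and multiplies $Q$ by $|q|^2$. We treat $\psi$ as a {\bf spinor}: in a new coordinate $w$, with $z=m(w)$, it becomes $(m')^{1/2}\,\psi\circ m$. Then $dX$ and $Q\,dz^2$ do not depend on the coordinate, and $\psi$ is holomorphic at $\infty$ when $\psi=O(1/z)$.

\medskip

\noindent{\bf Nets:} Let $\G_P$ be the radial projection of the edges of $P$ to the unit sphere. We identify the sphere with $\hat\C=\C\cup\{\infty\}$, choosing $\infty$ outside the great circles which contain the edges. A {\bf net} is the image $\G\subset\C$ of $\G_P$ under a smooth diffeomorphism of $\hat\C$ which is the identity near $\infty$ and near the vertices. Each vertex has a M\"obius coordinate, its {\bf vertex chart}, in which $\G$ coincides in $\{|z|<2\}$ with the union $\G_*$ of the three rays $\arg z\in(2\pi/3)\Z$. We orient the edges and denote by $\tau\in\C$ their unit tangent. The boundary values of $\psi$ from the left and from the right are $\psi^+$ and $\psi^-$, and $[\psi]=\psi^+-\psi^-$.

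\medskip

\noindent{\bf The fold equation:} A {\bf pair} $(\G,\ka)$ consists of a net and of a smooth function $\ka\ge19/10$ on it, which is constant near each vertex. Its {\bf fold angle} $\theta\in(0,2\pi/3)$ is defined by $\ka=\cot(\theta/4)$. With $e=j\tau$, we set
\begin{equation}\label{J}
J\psi=\ka\,[\psi]-e\,(\psi^++\psi^-)\,.
\end{equation}
The {\bf fold equation} $J\psi=0$ is equivalent to $\psi^+=\exp(\theta e/2)\,\psi^-$, and does not depend on the coordinate or on the orientation of the edges. It implies that $dX(\tau)$ is the same on the two sides of an edge, and that across the edge the surface turns away from $N$ by the angle $\theta$. The dihedral angle is thus $\pi-\theta$. The angle of $120$ degrees corresponds to
\[
\ka_*=\cot(\pi/12)=2+\sqrt3\,.
\]
The dihedral angle of $P$ corresponds to a number $\ka_P$, which is approximately $1.932$, $2.414$ or $3.520$. In all three cases $19/10<\ka_P<\ka_*$.

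\medskip

\noindent{\bf Cauchy integrals:} On $L^2(\G)=L^2(\G;\HH)$ we use the product $\langle f,h\rangle=\Re\int_\G\bar fh\,ds$ and the operators
\[
\cC h(z)=\frac1{2\pi i}\int_\G\frac{d\zeta}{\zeta-z}\,h(\zeta)\,,\qquad
\cS h=(\cC h)^++(\cC h)^-\,,\qquad B=e\,\cS\,,\qquad A=\ka-B\,.
\]
We have $[\cC h]=h$, $J\cC h=Ah$, and
\begin{equation}\label{pointwise}
|\cC h(z)|\le C\,\|h\|\,\dist(z,\G)^{-1/2}\,.
\end{equation}
The kernel $j\,\tau(z)\tau(\zeta)/(\pi i(\zeta-z))$ of $B$ is an imaginary quaternion, and is antisymmetric in $(z,\zeta)$. Hence $B$ is self-adjoint and right $\HH$-linear. A M\"obius change of coordinate acts unitarily on densities and commutes with $\cC$ and $B$. A function is {\bf admissible} in an open set if it is locally the sum of a holomorphic function and of the Cauchy integral of an $L^2$ density. If $\phi$ is admissible, and $\xi$ is smooth up to $\G$ from both sides and compactly supported away from the vertices, then Stokes' theorem for $\bar\xi\,j\,dz\,\phi$ gives
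\begin{equation}\label{green}
\int_\G\Big(\ov{J\xi}\,[\phi]-\ov{[\xi]}\,J\phi\Big)\,ds=2\int_{\C\setminus\G}\ov{\pa_{\bar z}\xi}\;j\,d\bar z\wedge dz\;\phi\,.
\end{equation}

\medskip

\noindent{\bf Moving the net:} Let $\Phi$ be a smooth diffeomorphism with $|d\Phi-\mathrm{Id}|<1$, equal to the identity near $\infty$ and near the vertices, and let $\Phi'=d\Phi(\tau)/\tau$ on $\G$. The unitary map $h\mapsto(\Phi')^{1/2}\,h\circ\Phi$ turns the operator $B$ of $\Phi(\G)$ into the operator $B$ of $\G$ plus the integral operator with kernel
\begin{equation}\label{moving}
j\,\frac{\tau(z)\tau(\zeta)}{\pi i}\Big(\frac{\Phi'(z)^{1/2}\,\Phi'(\zeta)^{1/2}}{\Phi(\zeta)-\Phi(z)}-\frac1{\zeta-z}\Big)\,.
\end{equation}
This kernel is smooth on each product of closed edges, and it depends smoothly on $\Phi$.

\section{Local estimates for the fold equation}\label{s:local}

Here we describe the solutions of the fold equation near an edge and near a vertex, and we locate the essential spectrum of $B$.

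\begin{lemma}[Edges]\label{l:edge}
Let $D'\Subset D$ be discs, where $\ov D$ contains no vertex. If $\phi$ is admissible in $D$, then, on each side of $\G$ and for every $l\ge0$,
\[
\|\phi\|_{C^{l,1/2}(D'\setminus\G)}\le C\,\big(\|\phi\|_{L^1(D)}+\|J\phi\|_{C^{l,1/2}(\G\cap D)}\big)\,.
\]
The constant is uniform when $\G\cap D$ and $\ka$ range over $C^\infty$-compact families.
\end{lemma}

\begin{proof}
On the real line $j\cS=-\cS j$ and $\cS^2=1$, so $B^2=1$. Since $\ka>1$, it follows that along a smooth arc $A$ is an elliptic pseudodifferential system of order zero. The distribution $\pa_{\bar z}\phi$ determines $[\phi]$, so $\|\phi\|_{L^1(D)}$ controls $[\phi]$ locally in a negative Sobolev norm. If $\chi$ is a cutoff function, then $\phi-\cC(\chi[\phi])$ is holomorphic in the interior of $\{\chi=1\}$, and there $A(\chi[\phi])-J\phi$ is smooth with controlled norms. Elliptic regularity bounds $[\phi]$ in $C^{l,1/2}$, and the Plemelj--Privalov theorem bounds $\phi$.
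\end{proof}

For a constant $\ka\ge19/10$ we define $\g(\ka)\in(1/5,1/2)$ by
\[
2\cos(\theta/2)\cos(2\pi\g/3)=1\,.
\]
This function is strictly increasing, and $\g(\ka_*)=0.456\ldots$

\begin{lemma}[Vertices]\label{l:vertex}
On $\G_*$ we have $\|B\|\le\sqrt3$. Moreover, if $\ka\ge19/10$ is constant and $\g=\g(\ka)$, then the following statements hold.

\smallskip

\noindent(i) The fold equation has a solution $\Psi_\ka$ which on each sector equals $z^{\g-1/2}$ times a unit quaternion. The corresponding map $X_\ka$, with $X_\ka(0)=0$, is a homeomorphism of $\C$ onto the boundary of a regular trihedral cone with face angles $4\pi\g/3$.

\smallskip

\noindent(ii) An admissible solution in $\C\setminus\{0\}$ with $|z|^{1/2}|\phi|\le C\,(|z|^{\g-1/10}+|z|^{\g+1/10})$ has the form $\Psi_\ka\,q$, with $q\in\HH$.

\smallskip

\noindent(iii) For an admissible solution $\phi$ in $D=\{|z|<1\}$ there is $q\in\HH$, its {\bf leading coefficient}, such that for $|z|<1/2$ and $l\ge0$
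\[
|q|+|z|^{l-9/10}\,|\nabla^l(\phi-\Psi_\ka q)|\le C_l\,\|\phi\|_{L^1(D)}\,.
\]
\end{lemma}

\begin{proof}
In the coordinate $w=\log z=\rho+i\vartheta$, the spinor $\hat\phi=z^{1/2}\phi=u+vj$ is $2\pi i$-antiperiodic. The vector $U=(u,\bar v)$ satisfies $\pa_\vartheta U=\mathrm{diag}(i,-i)\,\pa_\rho U$. The fold equation says that $U^+=R\,U^-$ on the lines $\vartheta\in(2\pi/3)\Z$, where $R$ is the real rotation matrix of angle $\theta/2$. For solutions of the form $e^{\lambda\rho}U(\vartheta)$, the transfer matrix across one sector is
\[
\mathsf M=R\,\mathrm{diag}(e^{2\pi i\lambda/3},e^{-2\pi i\lambda/3})\,,\qquad\det\mathsf M=1\,,\qquad
\mathrm{tr}\,\mathsf M=2\cos(\theta/2)\cos(2\pi\lambda/3)\,.
\]
A non-zero antiperiodic solution exists exactly when the matrix
\[
\mathsf M^3+1=(\mathrm{tr}\,\mathsf M-1)\,\mathsf M\,(\mathsf M+1)
\]
is singular, that is, when $\mathrm{tr}\,\mathsf M\in\{1,-2\}$. We call such a $\lambda$ an exponent.

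If $|\theta|<2\pi/3$ there is no imaginary exponent. In the variable $\rho$ the operator $B$ is a Hermitian Fourier multiplier, and an eigenvalue $\cot(\theta/4)$ of its symbol would produce an imaginary exponent. Hence $\|B\|\le\cot(\pi/6)=\sqrt3$.

For the given $\ka$, the exponents are $\pm\g+3\Z$, together with numbers whose real part lies in $3/2+3\Z$. At $\lambda=\g$ the matrix $\mathsf M$ is unitary and $\mathsf M^3+1=0$, while $(\mathsf M^3+1)^{-1}$ has a simple pole. So the solutions with exponent $\g$ form a quaternionic line $\Psi_\ka\HH$, and they carry no logarithmic terms. By \eqref{weierstrass}, $X_\ka$ maps each sector homeomorphically onto a plane sector of angle $4\pi\g/3<2\pi/3$. This proves (i).

The last two statements are instances of the expansion theorem for translation invariant elliptic problems on a cylinder \cite{AN,Kon}: a solution of exponential growth is, up to a remainder with any prescribed non-critical exponential rate, a finite sum of the modes whose exponents lie between the two rates. In (ii) the only exponent with $|\Re\lambda-\g|\le1/10$ is $\g$. In (iii), $\hat\phi$ is bounded with all its derivatives as $\rho\to-\infty$, by \eqref{pointwise} and Lemma \ref{l:edge}. We multiply it by a cutoff function of $\rho$, take the Fourier--Laplace transform, and move the contour from $\Re\lambda=-1/10$ to $\Re\lambda=7/5$, crossing only the pole at $\g$. The error due to the cutoff lives on a fixed annulus, where it is controlled by Lemma \ref{l:edge}.
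\end{proof}

\begin{lemma}[Weakly vanishing sequences]\label{l:ess}
There is an absolute constant $\de_0>0$ with the following property. Let $\G$ be a net. Let $\Phi_n$ be smooth diffeomorphisms, equal to the identity on a fixed neighborhood of $\infty$ and of the vertices, with $|d\Phi_n-\mathrm{Id}|\le\de_0$ and $\Phi_n\to\id$ uniformly. If $f_n\in L^2(\Phi_n(\G))$ have bounded norms and the measures $d\zeta\,f_n$ converge weakly to zero, then
\[
|\langle Bf_n,f_n\rangle|\le\tfrac95\,\|f_n\|^2+o(1)\,.
\]
In particular, the essential spectrum of $B$ lies in $[-9/5,9/5]$, and for every pair that of $A$ lies in $[1/10,\infty)$.
\end{lemma}

\begin{proof}
The norm of $\cS$ on a Lipschitz graph tends to $1$ when the Lipschitz constant tends to $0$; this follows from the bounds for the Calder\'on commutators \cite{Cal,CMM}. Take finitely many smooth real functions $\eta_l$, with small supports and with $\sum\eta_l^2=1$ near $\G$. If $\de_0$ is small and $n$ is large, the part of $\Phi_n(\G)$ in the support of $\eta_l$ lies either in a M\"obius image of $\G_*$ or in a Lipschitz graph on which $\|\cS\|\le9/5$. In both cases
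\[
|\langle B\eta_lf_n,\eta_lf_n\rangle|\le\tfrac95\,\|\eta_lf_n\|^2\,.
\]
The commutator of $\cS$ and $\eta_l$ integrates $d\zeta\,f_n$ against a multiple of $(\eta_l(\zeta)-\eta_l(z))/(\zeta-z)$, which is bounded and is continuous off the diagonal. The region $|\zeta-z|<t$ contributes $O(t^{1/2})$, and the rest tends to zero uniformly in $z$. Summing over $l$ we obtain the inequality. The last assertion is the case $\Phi_n=\id$.
\end{proof}

We say that a pair $(\G,\ka)$ is {\bf regular} if:
\begin{enumerate}
\item[(a)] $\ker A=h\,\HH$ for some $h\ne0$;
\item[(b)] the spinor $\psi=\cC h$ has no zeros on the closed faces deprived of the vertices, and it has a non-zero leading coefficient at each vertex;
\item[(c)] the continuous map $X\colon\hat\C\to\R^3$ defined by \eqref{weierstrass} is injective.
\end{enumerate}
We call $X$, which is determined up to similarities, the {\bf surface} of the pair. It is locally bi-Lipschitz away from the vertices. At a vertex, Lemma \ref{l:vertex}-(iii) gives
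\begin{equation}\label{X vertex}
X=X(0)+\bar q\,X_\ka\,q+O(|z|^{\g+7/5})\,,
\end{equation}
and this expansion can be differentiated. The natural coordinate on a face of the cone is $z^{2\g}$. Since $7/5>3\,\g(\ka_*)$, we see that if $\ka=\ka_*$ near the vertices, then for some $\alpha>0$ the faces of $X(\hat\C)$ are of class $C^{2,\alpha}$ up to their corners.

\section{Non-degeneracy of the regular polyhedra}\label{s:flat}

Let $X_P\colon\hat\C\to\pa P$ be the homeomorphism which maps each triangle of the barycentric subdivision of $\G_P$ conformally onto the corresponding triangle of $\pa P$. In this section we show that $X_P$ is a suitable starting point for the construction.

\begin{theorem}\label{t:flat}
The pair $(\G_P,\ka_P)$ is regular, its surface is $X_P$, and $A_P=\ka_P-B\ge0$.
\end{theorem}

The proof uses the following Hopf-type lemma, which will be needed again in section \ref{s:angle}.

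\begin{lemma}\label{l:hopf}
Let $(\G,\ka)$ be a pair with $\ka$ constant, and let $\psi=\cC h$ with $0\ne h\in\ker A$. If $Q$ extends holomorphically across the open edges, then $\ka\le\ka_P$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:vertex}-(iii), $Q=O(|z|^{\g-3/5})$ at the vertices, so these are removable singularities. A holomorphic quadratic differential on $\hat\C$ vanishes. Hence on each face $\psi=f\,q$, with $f$ holomorphic and complex valued and $q\in\HH$. By the fold equation, $\psi$ does not vanish identically on any face. Thus $N$ is constant on each face. As $0<\theta<\pi$, each edge is mapped by $X$ into the line where two distinct planes meet.

On a face, $F=\int f^2\,dz$ therefore maps each side into a straight line. After uniformization it is a Schwarz--Christoffel integral, possibly with critical points. The metric $|dF|$ is flat with geodesic sides, and the critical points contribute negative curvature. The angles at the corners are at least $4\pi\g/3$, because $|F-F(0)|\le C|z|^{2\g}$ in a vertex chart. If the faces of $P$ have $m$ sides, the Gauss--Bonnet theorem gives
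\[
2\pi\le m\,\big(\pi-4\pi\g(\ka)/3\big)\,.
\]
Since $4\pi\g(\ka_P)/3$ is the angle of a regular $m$-gon, this says that $\g(\ka)\le\g(\ka_P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flat}]
{\it Step one:} We show that $\ka_P$ is an eigenvalue of $B$. On each face, $X_P$ has the form \eqref{weierstrass} for a holomorphic spinor $\psi_P$, unique up to sign. Across each edge $\psi_P^+=\pm\exp(\theta e/2)\,\psi_P^-$. At a vertex $X_P$ is asymptotic to a similar copy of $X_{\ka_P}$, so by Lemma \ref{l:vertex}-(i) the product of the three signs is $1$. As the sphere is simply connected, we can choose the signs on the faces so that $J\psi_P=0$. Then $h_P=[\psi_P]\in L^2(\G_P)$, and $\psi_P=\cC h_P$ by Liouville's theorem. Thus $Bh_P=\ka_Ph_P$, and properties (b) and (c) hold for $\psi_P$.

\medskip

\noindent{\it Step two:} Since $Bi=-iB$, the spectrum of $B$ is symmetric. By step one and Lemma \ref{l:ess}, $\lambda=\|B\|\ge\ka_P$ is an eigenvalue, and its eigenspace $\cE$ has finite dimension $d$ over $\HH$. We show that $d=1$.

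Suppose that $h\in\cE$ and $\int d\zeta\,h=0$. Then $\cS(zh)=z\,\cS h$, so that $B(czh)=\lambda\,\ov{cz}\,h$ for every $c\in\C$. In particular $\|B(czh)\|=\|B\|\,\|czh\|$. This forces $B^2(czh)=\lambda^2czh$, that is, $B(\ov{cz}\,h)=\lambda\,czh$. Adding the two identities and writing $z=x+iy$, we find
\begin{equation}\label{commutator}
h\in\cE\,,\quad\int d\zeta\,h=0\qquad\Longrightarrow\qquad xh\,,\ yh\in\cE\,.
\end{equation}
Assume $d\ge2$. We impose successively the $d-1$ conditions $\int d\zeta\,x^lh=0$, $0\le l\le d-2$. By \eqref{commutator} we obtain $h\ne0$ such that $h,xh,\dots,x^{d-1}h$, as well as $yh$ and $x^{d-2}yh$, belong to $\cE$. By our choice of $\infty$, every straight line meets $\G_P$ in a finite set. Hence $h,\dots,x^{d-1}h$ are independent, and form a basis of $\cE$. So $y=p(x)$ and $x^{d-2}y=\tilde p(x)$ almost everywhere on $\{h\ne0\}$, for two polynomials of degree at most $d-1$. Then $\tilde p=x^{d-2}p$, so $p$ has degree at most one and $h$ is supported on a line. This is a contradiction.

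\medskip

\noindent{\it Step three:} We show that $\lambda=\ka_P$. Let $\psi=\cC h$ with $0\ne h\in\cE$. Fix an edge and a M\"obius coordinate in which it lies on the real axis. Along the edge, the two boundary values of $\psi'\bar\psi$ are conjugate by the constant $\exp(\theta j/2)$. Hence $\Re Q^+=\Re Q^-$.

The net is invariant under $z\mapsto\bar z$, and $\psi^*(z)=k\,\psi(\bar z)$ is a solution of the same fold equation, with a density of the same norm. By step two $\psi^*=\psi q$ with $|q|=1$. Computing $Q$ for both sides gives $Q(z)=-\ov{Q(\bar z)}$, and so $\Im Q^+=\Im Q^-$. Thus $Q$ extends across every edge, and $\lambda\le\ka_P$ by Lemma \ref{l:hopf}.
\end{proof}

\section{Opening the vertices}\label{s:vertices}

We now change the surface near its vertices, so that its corners become those of a chamber of $\bT$.

\begin{theorem}\label{t:vertices}
For every $\de>0$ there is a smooth function $b\not\equiv0$ on $\G_P$, vanishing near the vertices, such that $(\G_P,\ka_*-b^2)$ is a regular pair with a surface $X$ satisfying $|X-X_P|<\de$.
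\end{theorem}

\begin{proof}
{\it Step one:} Let $\chi\colon\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. For $L\ge1$ set
\[
\ka_L=\ka_*-(\ka_*-\ka_P)\,\chi(L^{-1}\log|z|)^2
\]
in the vertex charts, and $\ka_L=\ka_P$ elsewhere. Fix a smooth function $\beta\ge0$, $\beta\not\equiv0$, supported inside an edge. The operator $\ka_L-\mu\beta-B$ is non-negative for $\mu=0$, by Theorem \ref{t:flat}. For any fixed $\mu>0$, its quadratic form is negative at $h_P$ once $L$ is large. Hence there are $\mu_L\ge0$, with $\mu_L\to0$, for which the bottom of its spectrum is zero. By Lemma \ref{l:ess}, zero is an eigenvalue.

Every unit vector $h$ in the kernel satisfies $\langle A_Ph,h\rangle\le C\mu_L$. Since zero is a simple isolated eigenvalue of $A_P\ge0$, for large $L$ the kernel is a line $h_L\HH$, and we can arrange that $h_L\to h_P$. By Lemma \ref{l:edge}, $\psi_L=\cC h_L$ converges to $\psi_P$ smoothly on the closed faces, away from the vertices. Also $\ka_L-\mu_L\beta\ge19/10$, and this function has the required form $\ka_*-b^2$.

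\medskip

\noindent{\it Step two:} We work in a vertex chart, with $w=\log z=\rho+i\vartheta$ and $\hat\psi_L=z^{1/2}\psi_L$. Let $L_n\to\infty$ and $\rho_n\to-\infty$. We claim that, along a subsequence and after multiplication by positive constants,
\begin{equation}\label{adiabatic}
\hat\psi_{L_n}(\,\cdot+\rho_n)\to\hat\Psi_\ka\,q\qquad\mbox{for some $\ka\in[\ka_P,\ka_*]$ and $q\ne0$}\,,
\end{equation}
smoothly on compact subsets of the closed strips. Consider the function
\[
G_L(\rho)=\log\|\hat\psi_L\|_{L^2((\rho-1,\rho)\times(0,2\pi))}+\int_\rho^0\g(\ka_L)\,d\rho'\,.
\]
It is bounded above as $\rho\to-\infty$, by Lemma \ref{l:vertex}-(iii). As $L\to\infty$ it converges in $C^1_{\rm loc}$ to the analogous function $G_P$ of $\psi_P$. Fix $\rho_0<0$ so that $|G_P'|\le1/20$ on $(-\infty,\rho_0]$, and let $\sigma_n$ maximize
\[
G_{L_n}(\rho)-|\rho-\rho_n|/10\qquad\mbox{over $\rho\le\rho_0$}\,.
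\]
If $\sigma_n\ne\rho_n$, then $|G_{L_n}'(\sigma_n)|\ge1/10$. By the choice of $\rho_0$, this implies that $\sigma_n\to-\infty$. Maximality also gives
\[
G_{L_n}(\sigma_n+\rho)\le G_{L_n}(\sigma_n)+|\rho|/10\qquad\mbox{for $\rho\le\rho_0-\sigma_n$}\,.
\]
The translates of $\ka_{L_n}$ by $\sigma_n$ subconverge to a constant $\ka$. By Lemma \ref{l:edge}, the normalized translates of $\hat\psi_{L_n}$ by $\sigma_n$ subconverge to a non-zero solution with the growth allowed in Lemma \ref{l:vertex}-(ii). The limit is thus $\hat\Psi_\ka q$, whose modulus is $|q|\,e^{\g(\ka)\rho}$. Therefore $G_{L_n}'(\sigma_n)\to0$, so that $\sigma_n=\rho_n$ for large $n$. This proves \eqref{adiabatic}.

\medskip

\noindent{\it Step three:} By \eqref{adiabatic} there is $\rho_1$ such that, for all large $L$,
\begin{equation}\label{decay}
\hat\psi_L\ne0\qquad\mbox{and}\qquad 1/10\le\pa_\rho\log|\hat\psi_L|\le1\qquad\mbox{on $\{\rho\le\rho_1\}$}\,.
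\end{equation}
The upper bound shows that the leading coefficient is not zero, so (b) holds. Since $|dX_L|=|\hat\psi_L|^2|dw|$, the lower bound shows that $X_L\to X_P$ uniformly, after translations. It also shows that in \eqref{adiabatic} the rescaled surfaces converge to $\bar qX_\ka q$ locally uniformly in $\C$, including the origin.

Suppose that $X_{L_n}(z_n)=X_{L_n}(z_n')$ with $z_n\ne z_n'$ and $L_n\to\infty$. As $X_P$ is injective, we may assume that $z_n$ and $z_n'$ have a common limit. This limit is a vertex, because near any other point $X_P$ is bi-Lipschitz and the Lipschitz constant of $X_{L_n}-X_P$ tends to zero. In the vertex chart, assume $|z_n|\ge|z_n'|$ and take $\rho_n=\log|z_n|$. As $X_\ka$ is injective, the rescaled points subconverge to a common point of the unit circle. The same bi-Lipschitz argument, now applied to $X_\ka$, gives a contradiction. So (c) holds for large $L$.
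\end{proof}

\section{Opening the edges by corrugation}\label{s:edges}

This section contains the main step of the construction. The essential point in the next statement is that $r_0$ does not depend on the pair.

\begin{theorem}\label{t:step}
There is an absolute constant $r_0>0$ with the following property. Let $(\G,\ka)$ be a regular pair with surface $X$ and with $\ka=\ka_*$ near the vertices. Let $r\not\equiv0$ be a smooth real function on $\G$, vanishing near the vertices, such that
\[
|r|\le r_0\,,\qquad\ka'=\ka+r^2\le\ka_*\,.
\]
Then for every $\de>0$ there is a diffeomorphism $\Phi$, equal to the identity near $\infty$ and near the vertices, such that $(\Phi(\G),\ka'\circ\Phi^{-1})$ is a regular pair with a surface $X'$ satisfying $|X'\circ\Phi-X|<\de$.
\end{theorem}

We first solve a periodic model problem on the curve $\Lambda_a=\{x+ia\sin x:x\in\R\}$.

\begin{lemma}\label{l:cell}
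For $|a|$ small and $\ka\in[19/10,\ka_*]$, the fold equation on $\Lambda_a$ with constant coefficient $\ka$ has a $2\pi$-periodic solution $\Theta_{a,\ka}$, smooth in $(a,\ka,z)$ up to $\Lambda_a$, with
\begin{equation}\label{cell}
\Theta_{a,\ka}(z)=1\pm\frac j{K(a,\ka)}+O\big(|a|\,e^{-|\Im z|}\big)\qquad\mbox{on the side $\pm$ of $\Lambda_a$}\,.
\end{equation}
All the derivatives of the remainder are $O(e^{-|\Im z|})$. The function $K$ is real, and $K(a,\ka)=\ka-a^2K_1(a,\ka)$ with $K_1$ smooth and positive.
\end{lemma}

\begin{proof}
Define $\cC_a$, $\cS_a$ and $B_a$ on one period of $\Lambda_a$ by using $\frac12\cot\frac{\zeta-z}2$ in place of $1/(\zeta-z)$. Then $B_a$ is self-adjoint. In the parameter $x$, the difference $\cS_a-\cS_0$ has a smooth kernel of size $O(a)$, so $\|B_a\|\le3/2$ for small $a$. Set
\[
g=2\,(\ka-B_a)^{-1}e\,,\qquad\Theta_{a,\ka}=1+\cC_ag\,.
\]
Then $J\Theta_{a,\ka}=(\ka-B_a)g-2e=0$. As $\Im z\to\pm\infty$, $\Theta_{a,\ka}$ converges exponentially to $1\pm m$, where $m=\frac1{4\pi}\int d\zeta\,g$. Since $\bar e=-j\tau$,
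\[
-j\,m=\frac1{2\pi}\int\bar e\,(\ka-B_a)^{-1}e\,ds\,.
\]
This is a positive real number, because $\ka-B_a$ is positive, self-adjoint and $\HH$-linear. We call it $1/K$. For $a=0$ we have $K=\ka$ and $\Theta_{0,\ka}=1\pm j/\ka$, so \eqref{cell} follows.

Translation by $\pi$ shows that $K$ is even in $a$. Next, $\langle e,B_ae\rangle=\Re\int\cS_ae\,ds=0$, since $\cS_ae$ takes values in $\C j$. In the identity
\[
(\ka-B_a)^{-1}=\ka^{-1}+\ka^{-2}B_a+\ka^{-2}B_a(\ka-B_a)^{-1}B_a
\]
the last term is non-negative. As $\|e\|^2$ is the length of a period, we obtain
\[
\frac1K\ge\frac{\|e\|^2}{2\pi\ka}=\frac1\ka\Big(1+\frac{a^2}4+O(a^4)\Big)\,.
\]
This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:step}]
Let $n$ be a large integer, let $\e_n=n^{-3/4}$, and let $\mu\in[-\e_n,\e_n]$ be a parameter. All estimates are uniform in $\mu$. Constants multiplying $r_0$ are absolute, while the others may depend on $(\G,\ka)$ and $r$. We write $\psi=\cC h$ for the spinor of $X$.

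\medskip

\noindent{\it Step one:} We define the new net. The map $a\mapsto a\sqrt{K_1(a,\ka')}$ is smoothly invertible near zero. So there is a smooth function $a$ on $\G$, with $|a|\le C|r|$, such that
\[
K:=K(a,\ka')=\ka'-(1+\mu)\,r^2=\ka-\mu\,r^2\,.
\]
Near the support of $r$ we use tubular coordinates $z=c(s)+iy\,\tau(s)$, where $c$ is an arc length parametrization of an edge. Let $\chi$ be a fixed cutoff function on $\R$, equal to $1$ near $0$. Set
\[
\Phi_n(s,y)=\Big(s,\ y+\frac{a(s)}n\,\sin(ns)\,\chi(ny)\Big)\,,\qquad\G_n=\Phi_n(\G)\,.
\]
For large $n$ we have $|d\Phi_n-\mathrm{Id}|\le Cr_0\le\de_0$. We denote by $J_n$, $A_n$ and $\cC_n$ the operators of the pair $(\G_n,\ka'\circ\Phi_n^{-1})$.

\medskip

\noindent{\it Step two:} We attach a boundary layer to any function $\xi$ which is smooth up to the open edges of $\G$ and satisfies $J\xi=0$. Let $\sigma=\tau^{1/2}$, so that $e=\bar\sigma j\sigma$, and let $q=\sigma(\xi^++\xi^-)/2$. The fold equation gives
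\[
\xi^\pm=\bar\sigma\,(1\pm j/\ka)\,q\qquad\mbox{on $\G$}\,.
\]
Extend smoothly across the edge the restrictions of $\xi$ to its two sides, and call the extensions $\xi_\pm$. Let $\chi_0(y)$ be a cutoff function of the tubular neighborhood, independent of $n$. On the side $\pm$ of $\G_n$ we set
\begin{equation}\label{ansatz}
\xi^{(n)}=\xi_\pm+\chi_0(y)\,\bar\sigma(s)\Big\{\Theta_{a(s),\ka'(s)}\big(n(s+iy)\big)-\Big(1\pm\frac j{K(s)}\Big)\Big\}\,q(s)\,.
\end{equation}
The term in braces vanishes where $r=0$, and we let $\xi^{(n)}=\xi$ outside the tubular neighborhood. Since $\pa_{\bar z}(s+iy)=O(|y|)$, Lemma \ref{l:cell} gives
\begin{equation}\label{dbar}
|\pa_{\bar z}\xi^{(n)}-\pa_{\bar z}\xi|\le C\,e^{-n|y|/2}\qquad\mbox{off $\G\cup\G_n$}\,.
\end{equation}
The boundary values of $\xi^{(n)}$ on $\G_n$ are
\[
\bar\sigma\,\Theta^\pm q\pm(\ka^{-1}-K^{-1})\,\bar\sigma jq+O(1/n)\,.
\]
Up to $O(1/n)$, the tangent of $\G_n$ is the product of $\tau$ and of the tangent of $\Lambda_{a(s)}$. By the fold equation for $\Theta$, it follows that
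\begin{equation}\label{defect}
J_n\xi^{(n)}=-\mu\,\frac{2\ka'r^2}{\ka K}\,\bar\sigma jq+O(1/n)\,.
\end{equation}
The remainder has bounded $s$-derivative, and it vanishes outside the support of $r$.

\medskip

\noindent{\it Step three:} We claim that there is $c_0>0$ such that, for large $n$, the spectral subspace of $A_n$ for $[-c_0,c_0]$ has dimension at most one over $\HH$.

Let $f_n\in L^2(\G_n)$ be bounded, with $\|A_nf_n\|\to0$. Along a subsequence the measures $d\zeta\,f_n$ converge weakly to $d\zeta\,f$ for some $f\in L^2(\G)$, and so $\cC_nf_n\to\cC f$ in $L^1_{\rm loc}(\C)$. Let $\xi$ be as in step two, compactly supported away from the vertices. We apply \eqref{green} on $\G_n$ to $\xi^{(n)}$ and $\cC_nf_n$. The left-hand side tends to zero by \eqref{defect}. By \eqref{dbar}, the right-hand side tends to the same expression for $\xi$ and $\cC f$. Applying \eqref{green} on $\G$, we get $\int_\G\ov{[\xi]}\,Af\,ds=0$. Since $[\xi]$ is arbitrary, $f\in\ker A=h\HH$.

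If the claim failed, we would find two such sequences which are orthonormal over $\HH$. Their limits lie in $h\HH$, so a combination $f_n$ of them, of norm one, has limit $f=0$. Then Lemma \ref{l:ess} gives $\langle A_nf_n,f_n\rangle\ge1/10-o(1)$, which is a contradiction.

\medskip

\noindent{\it Step four:} We choose $\mu$ so that $A_n$ has a kernel. Apply \eqref{ansatz} to $\xi=\psi$. Let $R_n$ be the convolution of $1/(\pi z)$ with the bounded, compactly supported function which equals $\pa_{\bar z}\psi^{(n)}$ off $\G_n$. By \eqref{dbar},
\begin{equation}\label{Rn}
|R_n|\le C\,\frac{\log n}n\,,\qquad|R_n(z)-R_n(z')|\le C\,|z-z'|\,\log\frac1{|z-z'|}\quad\mbox{if $|z-z'|\le\tfrac12$}\,.
\end{equation}
The function $\psi^{(n)}-R_n$ is holomorphic off $\G_n$ and vanishes at $\infty$. It therefore equals $\cC_n\tilde h_n$, where $\tilde h_n=[\psi^{(n)}]$. The norms $\|\tilde h_n\|$ are bounded above and away from zero. By \eqref{defect} and \eqref{Rn},
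\begin{equation}\label{quasimode}
A_n\tilde h_n=-\mu\,\frac{2\ka'r^2}{\ka K}\,\bar\sigma jq+O\Big(\frac{\log n}n\Big)=O(\e_n)\qquad\mbox{uniformly on $\G_n$}\,.
\end{equation}
Together with step three, this shows that $A_n$ has exactly one eigenvalue $\lambda_n(\mu)$ in $[-c_0,c_0]$. It is simple, it is $O(\e_n)$, and it is continuous in $\mu$ by \eqref{moving}. If $h_n$ is the projection of $\tilde h_n$ on its eigenspace, then
\begin{equation}\label{projection}
\|\tilde h_n-h_n\|\le C\e_n\,,\qquad\lambda_n(\mu)\,\|h_n\|^2=\langle A_n\tilde h_n,\tilde h_n\rangle+O(\e_n^2)\,.
\end{equation}
On the support of $r$ we have $q\ne0$ and $\tilde h_n=\bar\sigma\,(2j/\ka'+O(r_0))\,q+O(\e_n)$. Hence
\[
\langle A_n\tilde h_n,\tilde h_n\rangle=-\mu\int_{\G_n}\frac{(4+O(r_0))\,r^2\,|q|^2}{\ka K}\,ds+O\Big(\frac{\log n}n\Big)\,.
\]
If $r_0$ is small and $n$ is large, it follows that $\lambda_n(-\e_n)>0>\lambda_n(\e_n)$. We fix $\mu$ with $\lambda_n(\mu)=0$. Then $\ker A_n=h_n\HH$, which is property (a).

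\medskip

\noindent{\it Step five:} We estimate $\psi_n=\cC_nh_n$ pointwise. Let $\phi_n=\cC_n(\tilde h_n-h_n)$. By \eqref{pointwise} and \eqref{projection},
\[
|\phi_n|\le C\,\e_n\,\dist(\cdot,\G_n)^{-1/2}\,,\qquad J_n\phi_n=A_n\tilde h_n\,.
\]
Dilate by the factor $n$ a disc of radius $2/n$ centered on $\G_n$, at a fixed distance from the vertices. The dilated curves and coefficients form a $C^\infty$-compact family. On the dilated disc, the $L^1$ norm of $\phi_n$ is $O(n^{1/2}\e_n)$. By \eqref{defect} and \eqref{Rn}, the $C^{0,1/2}$ norm of $J_n\phi_n$ there is $O(\e_n)$. Lemma \ref{l:edge} then gives $|\phi_n|\le C\,n^{-1/4}$ outside any fixed neighborhood of the vertices.

Near a vertex, $\psi_n-\psi$ solves the fold equation and tends to zero in $L^1$. So $|\psi_n-\psi|\le o(1)\,|\psi|$ there, by Lemma \ref{l:vertex}-(iii). The same holds near $\infty$, where both spinors are holomorphic. Since $\psi_n=\psi^{(n)}-R_n-\phi_n$, we conclude from \eqref{cell} and \eqref{ansatz} that, for large $n$,
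\begin{equation}\label{close}
|\psi_n\circ\Phi_n-\psi|\le C\,r_0\,|\psi|\qquad\mbox{everywhere}\,,
\end{equation}
and that $\psi_n\to\psi$ locally uniformly off $\G$. For small $r_0$, property (b) follows.

\medskip

\noindent{\it Conclusion:} Let $X_n$ be the primitive \eqref{weierstrass} of $\psi_n$, and let $S=X(\hat\C)$. By \eqref{close}, the map
\[
Z_n=X_n\circ\Phi_n\circ X^{-1}-\id\colon S\to\R^3
\]
is $Cr_0$-Lipschitz for the intrinsic distance of $S$. Its differential tends to zero on the open faces, so after a translation $Z_n\to0$ uniformly.

The surface $S$ is piecewise $C^1$. Its tangent cones are planes, wedges of opening larger than $\pi/3$, and copies of $X_{\ka_*}(\C)$. So each point of $S$ has a neighborhood, independent of $n$, on which the intrinsic distance is at most an absolute constant times the Euclidean one. If $r_0$ is small, $\id+Z_n$ is injective on each of these neighborhoods. By compactness and uniform convergence, it is injective on $S$ for large $n$. This proves (c), and the theorem follows with $\Phi=\Phi_n$.
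\end{proof}

\begin{corollary}\label{c:cell}
For every $\de>0$ there are a net $\G=\Phi(\G_P)$ and a map $X$ such that $(\G,\ka_*)$ is a regular pair with surface $X$, and $|X\circ\Phi-X_P|<\de$.
\end{corollary}

\begin{proof}
Start from the pair $(\G_P,\ka_*-b^2)$ of Theorem \ref{t:vertices}, with error $\de/2$. Choose an integer $m$ with $|b|\le r_0\sqrt m$. Apply Theorem \ref{t:step} $m$ times, with error $\de/(2m)$, taking for $r$ the function $b/\sqrt m$ transported to the current net.
\end{proof}

From now on we fix such a pair, with $\de$ small, and we set $S=X(\hat\C)$. Then $X$ has the same degree as $X_P$ about the origin, so $N$ is the outer normal of $S$. Thus $S$ bounds a region with minimal faces and with interior dihedral angles of $120$ degrees.

\section{Variations of the dihedral angle}\label{s:angle}

To attach the outer films we need to know that the dihedral angle of $S$ can be varied freely while the faces stay minimal. For a vector field $V$ on $S$, we denote by $\dot H$ and $\dot\theta$ the first variations along $V$ of the mean curvature and of the fold angle.

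\begin{proposition}\label{p:angle}
Let $\varphi$ be a smooth function on the edges of $S$ which vanishes near the vertices. Then there is a continuous vector field $V\colon S\to\R^3$, of class $C^{2,\alpha}$ on each closed face, such that $\dot H=0$ and $\dot\theta=\varphi$, and whose differential at each vertex is the restriction of an infinitesimal similarity.
\end{proposition}

\begin{proof}
{\it Step one:} Fix a smooth function $\beta\ge0$, $\beta\not\equiv0$, supported inside an edge. Let $v\colon\C\to\C$ be a smooth vector field, compactly supported away from the vertices, and let $\Phi_t$ be its flow. On $\Phi_t(\G)$ consider the fold angle
\[
\big(\pi/3+t\,\varphi+c\,\beta\big)\circ\Phi_t^{-1}\,,\qquad(t,c)\in\R^2\mbox{ small}\,.
\]
By \eqref{moving}, the corresponding operators $A$ form a smooth self-adjoint family on $L^2(\G)$. The simple isolated eigenvalue $0$ continues to a smooth eigenvalue $\lambda(t,c)$, and $\pa_c\lambda(0,0)$ is a non-zero multiple of $\int\beta\,|h|^2\,ds>0$. So there is a smooth function $c(t)$ with $c(0)=0$ and $\lambda(t,c(t))=0$, and there is a smooth curve $h_t$ of kernel elements through $h$.

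Let $\psi_t$ and $X_t$ be the corresponding spinors and surfaces. By ellipticity, $X_t\circ\Phi_t$ is smooth in $t$ and $z$ up to the open edges. Near the vertices the fold equation does not depend on $t$, so by the linear estimate of Lemma \ref{l:vertex}-(iii) the expansion \eqref{X vertex} can be differentiated in $t$. Hence $V=\pa_t|_{t=0}\,X_t\circ\Phi_t\circ X^{-1}$ has the required regularity and behavior at the vertices, with
\[
\dot H=0\,,\qquad\dot\theta=\varphi+c'(0)\,\beta\,.
\]
By linearity, it is now enough to show that for $\varphi=0$ some $v$ gives $c'(0)\ne0$.

\medskip

\noindent{\it Step two:} We use the following case of the Schl\"afli formula \cite{Sou}, where $g$ is the induced metric:
\begin{equation}\label{schlafli}
\int_{\rm edges}\dot\theta\,ds=\frac12\int_S\langle\II,\dot g\rangle\,.
\end{equation}
To check it, let $\eta_1,\eta_2$ be the outer conormals of the two faces at an edge. Differentiating $\cos\theta=N_1\cdot N_2$ gives $\dot\theta=-\dot N_1\cdot\eta_1-\dot N_2\cdot\eta_2$. Since $X$ is harmonic on each face, the left-hand side of \eqref{schlafli} equals $-\int_S\langle d\dot N,dX\rangle$. On the other hand, differentiating the minimality condition $\langle dN,dX\rangle=0$ gives $\langle d\dot N,dX\rangle=-\frac12\langle\II,\dot g\rangle$.

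\medskip

\noindent{\it Conclusion:} The metric of $X_t\circ\Phi_t$ is $\Phi_t^*(|\psi_t|^4|dz|^2)$. So the trace-free part of $\dot g$ is $2|\psi|^4\Re(\ov{\pa_{\bar z}v}\,dz^2)$. By \eqref{forms}, the right-hand side of \eqref{schlafli} is a non-zero constant times
\[
\Im\int_\C Q\,\pa_{\bar z}v\,dx\,dy\,.
\]
Suppose that for $\varphi=0$ every $v$ gives $c'(0)=0$. Then this quantity vanishes for all $v$, and so $Q$ is holomorphic across the open edges. Since $\ka_*>\ka_P$, this contradicts Lemma \ref{l:hopf}.
\end{proof}

\section{The outer films and conclusion of the proof of Theorem \ref{t:main}}\label{s:films}

We attach to $S$ a system of films which have the correct angles along $S$ but are not minimal. We then deform the whole complex so as to move the error away from $S$.

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:growth}]
{\it Step one:} We build the approximate complex. At a vertex of $S$ the unit tangents $t_1,t_2,t_3$ of the edges make equal angles $4\pi\g(\ka_*)/3=\arccos(-1/3)$. Together with $t_4=-t_1-t_2-t_3$, they are the edge directions of a copy of $\bT$.

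Let $c\colon[0,\ell]\to\R^3$ be an edge of $S$, parametrized by arc length. The sum $\eta=\eta_1+\eta_2$ of the outer conormals is a unit vector field of class $C^{1,\alpha}$. The field
\[
w=\frac{\sqrt8}3\,\eta+\frac{2s-\ell}{3\ell}\,c'
\]
equals $t_4$ at both endpoints. Extend $w$ slightly beyond $[0,\ell]$ by odd reflection about its endpoint values. With an even mollifier $\varrho_u$ of width $u$, set
\[
F(s,u)=c(s)+u\,(w*\varrho_u)(s)\,,\qquad 0\le s\le\ell\,,\quad0\le u\le u_0\,.
\]
This map is of class $C^{2,\alpha}$, and $\pa_uF=w$ at $u=0$. Its sides $s=0$ and $s=\ell$ are segments in the directions $t_4$. We call its image a {\bf fin}. The three fins at a vertex share one of these segments, which we call an {\bf outer edge}.

Let $M$ be the union of $S$ and of the fins. For small $u_0$ it is an embedded complex, on which the intrinsic and the Euclidean distances are comparable. Its tangent cones along the edges and at the vertices of $S$ are copies of $\bY$ and $\bT$. Its angles along the outer edges are as close to $120$ degrees as we wish. We write $M_u$ for the union of $S$ and of the parts of the fins with second parameter at most $u$.

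\medskip

\noindent{\it Step two:} We set up the equations. Let $p>2$, to be chosen below. Consider the Banach space of the continuous maps $Y\colon M\to\R^3$ which are of class $W^{2,p}$ on each face. The differential of such a map at a vertex of $S$ is determined by the images of $t_1,\dots,t_4$, and these are arbitrary. So the maps near the inclusion $\id$ whose differential at each vertex is the restriction of a similarity form a smooth submanifold $\cY$ of finite codimension.

For $Y\in\cY$, let $\cF(Y)$ be the following collection of functions on $M_{u_0/2}$:
\begin{itemize}
\item on each face, the mean curvature of $Y$, which belongs to $L^p$;
\item on each edge of $S$ and on each outer edge, two of the three dihedral angles of $Y$ diminished by $2\pi/3$, which belong to $W^{1-1/p,p}$ and vanish at the vertices of $S$.
\end{itemize}
On the edges of $S$ we take the angle between the two faces of $S$ as the first angle. Let $\cT$ be the Banach space of all such collections. Since $W^{1,p}$ and its trace space are algebras, $\cF\colon\cY\to\cT$ is smooth.

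Let $\cT_0\subset\cT$ consist of the data which vanish on the faces and on the edges of $S$. Let $\cZ\subset\cT_0$ consist of the data which vanish in a neighborhood of $S$. Then
\begin{equation}\label{dense}
\cF(\id)\in\cT_0\,,\qquad\mbox{$\cZ$ is dense in $\cT_0$}\,.
\end{equation}

\medskip

\noindent{\it Step three:} We show that the range $\cR$ of $d\cF(\id)$ is closed and has finite codimension. On a plane, on $\bY$ or on $\bT$, the linearized operator depends only on the normal components $f_l$ of the variation on the faces. Along a triple line, orient the three normals so that their sum is zero. Up to signs, the operator and the constraint are
\begin{equation}\label{model}
f\mapsto\big(\Delta f_l\,;\ \pa_{\eta_1}f_1-\pa_{\eta_2}f_2\,,\ \pa_{\eta_2}f_2-\pa_{\eta_3}f_3\big)\,,\qquad f_1+f_2+f_3=0\mbox{ on the line}\,.
\end{equation}
Conversely, every $f$ satisfying the constraint comes from a continuous vector field with comparable norm. Indeed, $f$ determines a vector normal to each triple line, and we extend its tangential components into the faces by the trace theorem.

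On $\bY$, \eqref{model} splits into a Dirichlet problem for $f_1+f_2+f_3$ and two Neumann problems for the differences. It is thus elliptic, and locally solvable in $W^{2,p}$. On $\bT$, after cutting each face along its bisector, it becomes an elliptic boundary value problem for a system on one plane sector. By the theorem of Maz'ya and Plamenevskii \cite{MP}, such a problem defines an isomorphism from the space
\[
\big\{f:\ |x|^{l-2}\,\nabla^lf\in L^p\mbox{ for }l=0,1,2\big\}
\]
onto the corresponding space of data, provided the homogeneous problem has no non-zero solution of degree $\lambda$ with $\Re\lambda=2-2/p$. For such a solution, $\lambda^2$ is an eigenvalue of the form $\int|f'|^2$ on the link of $\bT$, under the constraint in \eqref{model}. These eigenvalues are non-negative and discrete, and we fix $p>2$ so as to avoid them. By Hardy's inequality, near the vertex the weighted space consists of the $W^{2,p}$ functions which vanish there with their gradients. In the same way, its boundary data are the $W^{1-1/p,p}$ functions which vanish at the vertex.

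Now fix a point of $M_{u_0/2}$, and parametrize $M$ near it over its tangent cone by a map which is $C^2$ on each face and tangent to the identity. After dilating a small enough neighborhood, $d\cF(\id)$ differs from one of the three models by an operator of small norm. On the outer edges this uses the smallness of $u_0$. So $d\cF(\id)$ has bounded local right inverses, and at the vertices their values are tangent to $\cY$. We extend the data slightly beyond $M_{u_0/2}$ and patch these inverses with a partition of unity. The commutators with the cutoff functions are of lower order, hence compact. We obtain a right inverse of $d\cF(\id)$ modulo a compact operator, and the assertion follows.

\medskip

\noindent{\it Step four:} We show that $\cR+\cT_0=\cT$. This subspace is closed by step three. So it is enough to prove that a continuous functional $\Lambda$ which annihilates it is zero. Recall that on an edge of $S$ the smooth, compactly supported functions are dense among the data.

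A variation supported in a fin, which vanishes on $S$ and near the outer edges, changes the second angle on an edge of $S$ by an arbitrary smooth, compactly supported function. All its other effects lie in $\cT_0$. Hence $\Lambda$ vanishes on the second angles.

A field $V$ from Proposition \ref{p:angle} extends to a tangent vector of $\cY$. Indeed, after subtracting a smooth ambient field which is an infinitesimal similarity near each vertex, we may assume that $V$ vanishes with its differential at the vertices. We then extend it to each fin independently of $u$. Hence $\Lambda$ vanishes on the first angles too.

It follows that $\Lambda$ is given by integrating the mean curvature against a function $\omega\in L^{p'}(S)$. Fix a face $S_1$ of $S$ and one of its open edges. Let $f$ be smooth, with compact support in the union of the open face and of that edge. Since the two normals at the edge are independent, there is a variation whose normal component is $f$ on $S_1$ and zero on the other faces of $S$. As $S$ has minimal faces, we get
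\[
\int_{S_1}\omega\,\big(\Delta f+|\II|^2f\big)=0\,.
\]
Extend the coefficients smoothly across the edge, and extend $\omega$ by zero. The extension solves an elliptic equation and vanishes on an open set. By unique continuation, $\omega=0$ on $S_1$. Thus $\Lambda=0$.

\medskip

\noindent{\it Conclusion:} By step four and \eqref{dense}, the image of $\cZ$ in the finite dimensional space $\cT/\cR$ is dense, and hence is the whole space. Choose a finite dimensional subspace $\cZ_0\subset\cZ$ with $\cR+\cZ_0=\cT$. The map
\[
\cY\times\cZ_0\to\cT\,,\qquad(Y,\zeta)\mapsto\cF(Y)-\zeta\,,
\]
has a surjective differential at $(\id,0)$. So it maps every neighborhood of $(\id,0)$ onto a neighborhood of $\cF(\id)$.

Let $\mathbf 1_S\in\cT$ be the datum which equals $1$ on the faces of $S$ and has all its other components zero. By \eqref{dense}, the neighborhood of $\cF(\id)$ just obtained contains $\zeta'+H_0\mathbf 1_S$ for some $\zeta'\in\cZ$ and for all small $|H_0|$. We thus find $Y\in\cY$, as close to $\id$ as we wish, and $\zeta\in\cZ_0$, such that
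\[
\cF(Y)=H_0\,\mathbf 1_S+\zeta+\zeta'\,.
\]
There is $u_1\in(0,u_0/2)$ such that $\zeta+\zeta'$ vanishes on $M_{u_1}$. Since $Y-\id$ has a small Lipschitz constant, $Y$ is an embedding.

Let $W$ be the image under $Y$ of the union of the curves $u=u_1$ of the fins. This is a graph homeomorphic to the edge graph of $P$, and it is disjoint from the closed region bounded by $Y(S)$. Let $\Sigma=Y(M_{u_1})\setminus W$. Its faces are of class $C^{1,1-2/p}$ up to their boundaries, all its dihedral angles equal $120$ degrees, and its tangent cones at the vertices are copies of $\bT$. So $\Sigma$ is a Plateau surface in $\R^3\setminus W$. Its mean curvature is $H_0$ on $Y(S)$ and zero on the other faces. The region $E$ bounded by $Y(S)$ is a cell, and $Y\circ X\circ\Phi\circ X_P^{-1}$, with $X$ and $\Phi$ from Corollary \ref{c:cell}, is the required homeomorphism from $\pa P$ to $\pa E$. This proves Theorem \ref{t:growth}, and the case $H_0=0$ is Theorem \ref{t:main}.
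\end{proof}

\end{document}
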